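\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newenvironment{dem}[1][]%
 {\par\smallskip\noindent{\bf Proof#1~: }}%
 {\hfill\rule{2mm}{3mm}\par\medskip}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\one}{{\bf 1}}

\title{Densities for nonlinear L\'evy-driven SDEs\\ by resampling one jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jourdain, M\'el\'eard and Woyczynski on the absolute continuity of the time marginals of nonlinear stochastic differential equations driven by a L\'evy process. We compare two solutions whose noises differ in the size of a single jump, using It\^o's formula once and Plancherel's theorem once. The solution is never differentiated. As a result, the coefficient need only be Lipschitz continuous and non-vanishing, and the L\'evy measure need only have an infinite absolutely continuous part. For a symmetric stable noise, we recover the existence of function solutions to the associated nonlinear fractional Fokker--Planck equation.
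\end{abstract}

\noindent We are concerned with the real-valued nonlinear stochastic differential equation
\begin{equation}\label{nl}
X_t=X_0+\int_0^t\sigma(X_{s-},P_s)\,dZ_s,\qquad P_t=\mbox{law of }X_t,\qquad t\in[0,T],
\end{equation}
where $Z$ is a L\'evy process with L\'evy measure $\beta$, independent of $X_0$. The main theorem of Jourdain, M\'el\'eard and Woyczynski \cite[Section 2]{JMW} states that $P_t$ has a density for every $t>0$. In that theorem, $\sigma$ does not vanish and has two bounded derivatives in $x$, and $Z$ is a pure jump process whose L\'evy measure has a density $\beta_1$ of infinite mass on $[-1,1]$. This density must be $C^2$ away from the origin and satisfy several further conditions involving an auxiliary function. The proof extends the stochastic calculus of variations of Bismut \cite{Bi} and Bichteler and Jacod \cite{BJ}.

In the first section we recall the classical facts about the equation in which the flow $(P_t)$ is frozen. We also include a brief existence proof for \eqref{nl}, which is needed only in the third section.

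The second section contains the new proof. It removes the differentiability of $\sigma$ and every condition on $\beta_1$ except its infinite mass. We replace the size of one jump of $Z$ by an independent copy and call $X'$ the resulting solution. Just after this jump, $X-X'$ has a conditional density. It\^o's formula shows that the expectation of the Poisson kernel $r/(r^2+(X_t-X'_t)^2)$ then grows at most by a factor independent of $r$. Letting $r\to0$ gives an $L^2$ bound on a Fourier transform, and hence a density.

The closest earlier work is that of Fournier and Giet \cite{FG}, who dispensed with the calculus of variations, together with Fournier \cite{F} and Nourdin and Simon \cite{NS}. (For \cite{FG} we rely on its abstract and on the accounts in \cite{F,NS}.) The idea that one well-chosen jump creates the density is theirs. One must then show that the later evolution does not destroy it, and this is where smoothness of the coefficients is used: through the derivative of the flow in \cite{NS}, and through Sobolev estimates for the forward equation in \cite{F}. We replace that whole step by the elementary Lemma \ref{two}, and need neither a stochastic flow nor the strong Markov property. Bouleau and Denis \cite{BD} weakened the assumptions of \cite{JMW} by the lent particle method, which rests on a Dirichlet form on Poisson space and uses $C^1$ coefficients. The Euler approximation method of Fournier and Printems \cite{FP} and Debussche and Fournier \cite{DF} allows H\"older coefficients. However, it requires a power-type lower bound on the small jumps, which is not among the assumptions of \cite{JMW}.

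Our two other ingredients also have classical sources. Bounding the $L^2$ norm of a random measure by means of two independent samples is the device of Kaufman \cite{Ka} for projections and of Berman \cite{Be} for local times. Applying It\^o's formula to a negative power of the distance between two solutions is the usual way of proving that a stochastic flow is injective; see Fujiwara and Kunita \cite{FK}. Our contribution is to combine them through the resampled jump.

In the third section, $Z$ is symmetric and $\alpha$-stable, and we deduce the last theorem of \cite{JMW}, on function solutions of $\partial_tp_t=D^\alpha_x(|\sigma(\cdot,p_t)|^\alpha p_t)$. No result of \cite{JMW} is used in any proof.

\medskip\noindent{\bf Notations :} $\PP(\R)$ is the set of probability measures on $\R$, and $\PP_2(\R)$ the subset of those with a finite second moment. The Vaserstein metric on $\PP_2(\R)$ and its bounded version on $\PP(\R)$ are given by
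$$
d^2(\mu,\nu)=\inf\E|\xi-\zeta|^2,\qquad d_1^2(\mu,\nu)=\inf\E\big(|\xi-\zeta|^2\wedge1\big),
$$
where the infima are over pairs $(\xi,\zeta)$ with marginals $\mu$ and $\nu$. The metric $d_1$ induces weak convergence. We write $\beta_1$ for the density of the absolutely continuous part of $\beta$. Filtrations satisfy the usual conditions, and $\int_s^t$ means $\int_{(s,t]}$.

\section{Construction of the process}

\subsection{The frozen equation}

Let $Z$ be a real $(\F_t)$-L\'evy process and $X_0$ an $\F_0$-measurable random variable, with no integrability assumption on either. Consider
\begin{equation}\label{fr}
X_t=X_0+\int_0^ta(s,X_{s-})\,dZ_s,\qquad t\in[0,T].
\end{equation}

\noindent{\bf Hypothesis (L):} The function $a:[0,T]\times\R\to\R$ is Borel, $\sup_t|a(t,0)|<\infty$, and there is $K>0$ such that $|a(t,x)-a(t,x')|\le K|x-x'|$ for all $t,x,x'$.

\medskip
Under (L), the following facts are classical consequences of Picard's iteration (see \cite[Section III.2]{JS} and \cite[Chapter V]{Pr}).
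\begin{itemize}
\item[(S1)] Equation \eqref{fr} has a unique c\`adl\`ag adapted solution.
\item[(S2)] One has $X_T=\Phi(X_0,Z)$ a.s., for a measurable map $\Phi$ which depends only on $a$ and on the laws of $X_0$ and $Z$.
\item[(S3)] If $\theta$ is a stopping time and two pairs $(X_0,Z)$ agree on $[0,\theta)$, then so do the corresponding solutions.
\end{itemize}

\subsection{The nonlinear equation}

This subsection plays no part in Section 2.

\medskip\noindent{\bf Hypothesis (A):} There are $K>0$ and a nondecreasing function $\omega:[0,1]\to\R_+$ with $\omega(0+)=0$ such that, for all $x,x'\in\R$ and $\nu,\nu'\in\PP(\R)$,
$$
|\sigma(x,\nu)-\sigma(x',\nu')|\le K|x-x'|+\omega(d_1(\nu,\nu')).
$$

\noindent The case of linear $\omega$ is the one considered in \cite[Section 1.2]{JMW}, from which we borrow the truncation below. We do not need uniqueness; on that question see \cite{EJ}.

\begin{prop}\label{ex}
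Under {\rm(A)}, equation \eqref{nl} has a solution.
\end{prop}

\begin{dem}
Let ${\mathcal C}$ be the set of continuous maps $Q:[0,T]\to\PP(\R)$, with the metric $\rho(Q,R)=\sup_td_1(Q_t,R_t)$. For $Q\in{\mathcal C}$, let $X^Q$ solve \eqref{fr} with $a(t,x)=\sigma(x,Q_t)$, and let $\Psi(Q)_t$ be the law of $X^Q_t$. Define $X^{Q,N}$ in the same way, after replacing $X_0$ by $X_0\one_{\{|X_0|\le N\}}$ and deleting the jumps of $Z$ of modulus larger than $N$. By (S3), $X^{Q,N}=X^Q$ outside an event which does not depend on $Q$ and whose probability $\varepsilon_N$ tends to $0$.

The truncated data are square integrable, and $|\sigma(x,\nu)|\le|\sigma(0,\delta_0)|+\omega(1)+K|x|$. Doob's inequality and Gronwall's lemma therefore give constants $C_N$ such that, for all $Q,R,s,t$,
$$
\E|X^{Q,N}_t|^2\le C_N,\qquad \E|X^{Q,N}_t-X^{Q,N}_s|^2\le C_N|t-s|,
$$
$$
\E|X^{Q,N}_t-X^{R,N}_t|^2\le C_N\,\omega(\rho(Q,R))^2.
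$$
Hence, for every $N$ and every $M>0$,
$$
\Psi(Q)_t(\{|x|>M\})\le\varepsilon_N+C_NM^{-2},\qquad d_1^2(\Psi(Q)_t,\Psi(Q)_s)\le\varepsilon_N+C_N|t-s|,
$$
$$
\rho^2(\Psi(Q),\Psi(R))\le\varepsilon_N+C_N\,\omega(\rho(Q,R))^2.
$$
Thus $\Psi$ maps ${\mathcal C}$ continuously into itself, and its range is relatively compact in ${\mathcal C}$ by the theorems of Prokhorov and Ascoli. Moreover, ${\mathcal C}$ is a convex subset of the space of continuous paths of finite signed measures, and the uniform bounded-Lipschitz norm on that space induces the topology of ${\mathcal C}$. Schauder's theorem \cite{GD} states that a continuous self-map of a nonempty convex subset of a normed space has a fixed point if its range is relatively compact in that subset. If $\Psi(P)=P$, then $X^P$ solves \eqref{nl}.
\end{dem}

\section{Densities of the time marginals}

The process $Z$ may have a drift, a Brownian part and a singular part in its L\'evy measure. Apart from (L), we assume only the following.

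\medskip\noindent{\bf Hypotheses (N):}

{\bf 1.} $a(t,x)\ne0$ for all $t$ and $x$.

{\bf 2.} $\int_\R\beta_1(y)\,dy=+\infty$.

\begin{thm}\label{main}
Under {\rm(L)} and {\rm(N)}, the solution of \eqref{fr} is such that $X_t$ has a density for every $t\in(0,T]$.
\end{thm}

The proof rests on one estimate, which says that small jumps cannot bring two solutions together too quickly. For $r>0$, set
\begin{equation}\label{pk}
f_r(z)=\frac{r}{r^2+z^2}=\frac12\int_\R e^{iuz}e^{-r|u|}\,du,\qquad\mbox{so that}\quad\int_\R f_r(z)\,dz=\pi.
\end{equation}

\begin{lem}\label{two}
Suppose that the jumps of $Z$ are bounded by $1/(2K)$. Let $\tau\le T$ be a stopping time and $D$ a c\`adl\`ag adapted process such that $D_t=D_\tau+\int_\tau^tH_s\,dZ_s$ for $\tau\le t\le T$, where $H$ is predictable and $|H_s|\le K|D_{s-}|$. Then, for every $r>0$,
$$
\E\big(f_r(D_T)\mid\F_\tau\big)\le e^{CT}f_r(D_\tau),\qquad\mbox{where }C=2K|\E Z_1|+48K^2\,{\rm Var}(Z_1).
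$$
\end{lem}

\begin{dem}
Write $f=f_r$. Since $|f'(z)|=2r|z|/(r^2+z^2)^2$ and $|f''(v)|\le6r/(r^2+v^2)^2$, we have
\begin{equation}\label{der}
|zf'(z)|\le2f(z),\qquad z^2|f''(v)|\le96f(z)\quad\mbox{whenever }|v|\ge|z|/2.
\end{equation}
Let $c$ be the Gaussian coefficient of $Z$, so that ${\rm Var}(Z_1)=c+\int y^2\beta(dy)<\infty$. By It\^o's formula, after time $\tau$ the process $f(D_t)$ is the sum of a local martingale and of $\int_\tau^tA(D_{s-},H_s)\,ds$, where
$$
A(z,h)=(\E Z_1)hf'(z)+\frac c2h^2f''(z)+\int_\R\big(f(z+hy)-f(z)-hyf'(z)\big)\beta(dy).
$$
If $|h|\le K|z|$, then $|hy|\le|z|/2$ for $\beta$-almost every $y$. Taylor's formula and \eqref{der} then give $A(z,h)\le Cf(z)$. So, after time $\tau$, the process $e^{-Ct}f(D_t)$ is a bounded local supermartingale, hence a supermartingale.
\end{dem}

\begin{dem}[ of Theorem \ref{main}]
As $T$ is arbitrary, it suffices to show that $\P(X_T\in B)=0$ for every Borel set $B$ of Lebesgue measure zero. Put $\varepsilon=1/(2K)$. In Steps 1 and 2 we assume that the jumps of $Z$ are bounded by $\varepsilon$.

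\medskip\noindent{\it Step 1: resampling one jump.}
Let $\lambda=\int_{-\varepsilon}^\varepsilon(\beta_1\wedge n)\,dy$, with $n$ large enough that $\lambda>0$. By (S2), we are free to construct $Z$ as
$$
Z=U+V,\qquad V_t=\sum_{j\ge1}\xi_j\one_{\{\tau_j\le t\}}.
$$
Here the $\tau_j$ are the jump times of a Poisson process of rate $\lambda$, the $\xi_j$ have density $(\beta_1\wedge n)/\lambda$, the L\'evy process $U$ has L\'evy measure $\beta(dy)-(\beta_1\wedge n)dy$, and $X_0,U,(\tau_j),\xi_1,\xi_2,\dots$ are independent. Write $\tau=\tau_1$ and $\xi=\xi_1$. Let $\xi'$ be a copy of $\xi$ independent of all these variables, and define $V'$ and $Z'=U+V'$ by substituting $\xi'$ for $\xi$. We use the filtration $(\F_t)$ generated by $X_0,U,V,V'$. Since $\xi'$ is independent of $(X_0,U,V)$, both $U$ and $Z$ are $(\F_t)$-L\'evy processes, and by symmetry so is $Z'$.

Let $X$, $X'$ and $Y$ be the solutions of \eqref{fr} driven by $Z$, $Z'$ and $U$ respectively. Set $D=X-X'$ and
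$$
\G=\sigma\big(X_0,U,(\tau_j)_{j\ge1},(\xi_j)_{j\ge2}\big).
$$
By (S2), $X_T=\Phi(X_0,Z)$ and $X'_T=\Phi(X_0,Z')$ are independent and identically distributed given $\G$. Therefore
\begin{equation}\label{iid}
\big|\E(e^{iuX_T}\mid\G)\big|^2=\E(e^{iuD_T}\mid\G),\qquad u\in\R.
\end{equation}
By (S3), $X=X'=Y$ before $\tau$. So, on $\{\tau\le T\}$,
$$
D_\tau=S(\xi-\xi'),\qquad\mbox{where }S=a(\tau,Y_{\tau-})\ne0.
$$
Put $S=0$ on $\{\tau>T\}$, and $W=|S|\wedge1$. Then $S$ and $W$ are measurable with respect to both $\G$ and $\F_{\tau\wedge T}$. After $\tau$, the processes $Z$ and $Z'$ have the same increments, so Lemma \ref{two} applies at time $\tau\wedge T$ with $H_s=a(s,X_{s-})-a(s,X'_{s-})$. Next, $\xi$ is independent of $\G$ and $\xi'$, and its density is at most $n/\lambda$. Integrating in $\xi$, we obtain
\begin{equation}\label{key}
\E\big(Wf_r(D_T)\big)\le e^{CT}\E\big(Wf_r(S(\xi-\xi'))\big)\le e^{CT}\frac n\lambda\,\E\Big(W\!\int_\R f_r(Sy)\,dy\Big)\le\frac{\pi ne^{CT}}\lambda,
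\end{equation}
because $\int f_r(Sy)\,dy=\pi/|S|$ when $S\ne0$, and $W\le|S|$.

\medskip\noindent{\it Step 2: Plancherel's theorem.}
Consider the finite measure $\mu=\E(W\one_{\{X_T\in\,\cdot\,\}})$. By Jensen's inequality, the bound $W^2\le W$ and \eqref{iid},
$$
|\widehat\mu(u)|^2=\big|\E\big(W\,\E(e^{iuX_T}\mid\G)\big)\big|^2\le\E\big(We^{iuD_T}\big).
$$
Multiply by $e^{-r|u|}$ and integrate. By \eqref{pk} and \eqref{key},
$$
\int_\R|\widehat\mu(u)|^2e^{-r|u|}\,du\le2\,\E\big(Wf_r(D_T)\big)\le\frac{2\pi ne^{CT}}\lambda.
$$
Letting $r\downarrow0$ shows that $\widehat\mu\in L^2(\R)$. Hence $\mu$ has a density, and $\mu(B)=0$. Since $W>0$ on $\{\tau\le T\}$, it follows that
$$
\P(X_T\in B)\le\P(\tau>T)=e^{-\lambda T}.
$$
By (N2), $\lambda\to\infty$ as $n\to\infty$. Thus $\P(X_T\in B)=0$.

\medskip\noindent{\it Step 3: large jumps.}
Now let $Z$ be general and $\delta\in(0,T)$. Let $\widetilde X$ solve the equation on $[T-\delta,T]$, starting from $X_{T-\delta}$, with the jumps of $Z$ of modulus larger than $\varepsilon$ deleted. This deletion removes only a finite mass from $\beta$, so (N2) still holds, and $\P(\widetilde X_T\in B)=0$ by Steps 1 and 2. By (S3), $X_T=\widetilde X_T$ unless a deleted jump occurs in $(T-\delta,T]$. Hence $\P(X_T\in B)\le\delta\,\beta(\{|y|>\varepsilon\})$, and we let $\delta\to0$.
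\end{dem}

The theorem of \cite{JMW} is contained in the next statement. Cases (i) and (ii) cover the two settings allowed there.

\begin{cor}\label{cor}
Let $(P_t)_{t\le T}$ be the time marginals of a c\`adl\`ag process $\eta$. Assume that $\sigma$ does not vanish, that $\int\beta_1\,dy=+\infty$, and that one of the following holds:
\begin{itemize}
\item[(i)] $\sigma$ is Lipschitz continuous on $\R\times(\PP_2(\R),d)$, and $\E(\sup_{t\le T}|\eta_t|^2)<\infty$;
\item[(ii)] $\sigma$ is Lipschitz continuous on $\R\times(\PP(\R),d_1)$ or, more generally, satisfies {\rm(A)}.
\end{itemize}
If $X_t=X_0+\int_0^t\sigma(X_{s-},P_s)\,dZ_s$, then $X_t$ has a density for every $t\in(0,T]$. This applies in particular when $\eta=X$ solves \eqref{nl}.
\end{cor}

\begin{dem}
The map $t\mapsto P_t$ is bounded and right-continuous for $d$ in case (i), and for $d_1$ in case (ii). So $a(t,x)=\sigma(x,P_t)$ satisfies (L) and (N1), and Theorem \ref{main} applies.
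\end{dem}

\begin{rem}\rm
The order structure of $\R$ was not used. Suppose that $X$ and $Z$ take values in $\R^k$ and that $a(t,x)$ is an invertible matrix, Lipschitz in $x$ for the operator norm. The same proof applies with $W=|\det S|\wedge1$ and the Poisson kernel $f_r(z)=r(r^2+|z|^2)^{-(k+1)/2}$. This kernel satisfies \eqref{pk} and \eqref{der} with constants depending only on $k$.
\end{rem}

\section{Symmetric stable noise and the Fokker--Planck equation}

Let $Z$ be symmetric and stable of index $\alpha\in(0,2)$, with $\beta(dy)=\kappa|y|^{-1-\alpha}dy$ for some $\kappa>0$. Its generator is the fractional Laplacian
$$
D_x^\alpha\varphi(x)=\frac12\int_\R\big(\varphi(x+y)+\varphi(x-y)-2\varphi(x)\big)\beta(dy).
$$
Hypothesis (N2) is immediate here. We write $\sigma(x,p)$ for $\sigma(x,p(y)dy)$.

\begin{thm}\label{pde}
Let $m\in\PP(\R)$, and let $\sigma$ be non-vanishing and satisfy {\rm(A)}. There exist probability densities $(p_t)_{0<t\le T}$, jointly measurable in $(t,x)$, such that $p_t(x)dx\to m$ weakly as $t\downarrow0$ and
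$$
\partial_tp_t=D_x^\alpha\big(|\sigma(\cdot,p_t)|^\alpha p_t\big)
$$
in the weak sense. That is, for every compactly supported $C^2$ function $\varphi$,
\begin{equation}\label{weak}
\int_\R\varphi\,p_t\,dx=\int_\R\varphi\,dm+\int_0^t\!\!\int_\R|\sigma(x,p_s)|^\alpha D_x^\alpha\varphi(x)\,p_s(x)\,dx\,ds.
\end{equation}
\end{thm}

\begin{dem}
Take $X_0$ with law $m$, and let $X$ be the solution of \eqref{nl} given by Proposition \ref{ex}. By Corollary \ref{cor}, $P_t$ has a density for $t>0$. A jointly measurable version is $p_t(x)=\liminf_nnP_t([x,x+1/n])$, redefined as $0$ where it is infinite. The convergence to $m$ follows from the right-continuity of $X$.

The image of $\beta$ under $y\mapsto hy$ is $|h|^\alpha\beta$. By It\^o's formula and the symmetry of $\beta$,
$$
\varphi(X_t)-\varphi(X_0)-\int_0^t|\sigma(X_s,P_s)|^\alpha D_x^\alpha\varphi(X_s)\,ds
$$
is therefore a local martingale. It is bounded, because $D^\alpha_x\varphi(x)=O((1+|x|)^{-1-\alpha})$ and $\sigma(x,\nu)=O(1+|x|)$ uniformly in $\nu$. Taking expectations gives \eqref{weak}.
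\end{dem}

\begin{rem}\rm
The motivating example in \cite{JMW} is $\sigma(x,\nu)=(g*\nu(x))^s$, where $g$ is a Gaussian density. It leads to the regularized fractional porous medium equation $\partial_tp_t=D^\alpha_x((g*p_t)^{\alpha s}p_t)$, and Theorem \ref{pde} covers it for every $s>0$. Indeed, $\sigma$ is positive. Since $g$ is bounded and Lipschitz, $\sup_x|g*\nu-g*\nu'|$ is at most a constant times $d_1(\nu,\nu')$, which provides the modulus $\omega$. The Lipschitz bound in $x$ is clear for $s\ge1$. For $s<1$, we have $|g'|\le C_sg^{1-s}$, so Jensen's inequality gives $|g'*\nu|\le C_s(g*\nu)^{1-s}$, and hence $|\partial_x\sigma|\le sC_s$.
\end{rem}

\end{document}
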